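\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the performance limits for ideal decoders\\ in linear inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourrier, Davies, Peleg, P\'erez and Gribonval proved that, if the differences of a signal model contain an orthonormal basis of an $n$-dimensional space, then an $\ell^2/\ell^2$ instance optimal decoder using $m<n$ linear measurements has constant at least $\sqrt{n/m}$. Their main theorem states this limit for frames. We prove that theorem, with the same constants, by writing down one signal on which every decoder fails. The proof needs no preliminary lemma and solves no optimization problem.

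We also reprove their five theorems relating instance optimality to null space properties. Once the noise is regarded as part of the signal, the Robust Null Space Property is an ordinary null space property, and the three noisy theorems follow from the noiseless argument.
\end{abstract}

\section{Introduction}

A linear inverse problem asks for an estimate of a signal $x$ from measurements $Mx$. When the null space $\N=\ker M$ is nontrivial, some prior knowledge is needed. It is usually given as a model, that is, a set $\Sigma$ near which $x$ is expected to lie. We are interested in what the best decoder can achieve, regardless of its computational cost.

\subsection{Instance optimal decoders for general models}

A decoder $\Delta$ is \emph{instance optimal} if its error at every $x$ is at most a constant times the distance from $x$ to $\Sigma$. For sparse vectors, Cohen, Dahmen and DeVore \cite{CDD} showed that the existence of such a decoder, called the Instance Optimality Property (IOP), is equivalent to a Null Space Property (NSP) up to a factor 2. They deduced that in the Euclidean norm of $\R^n$ the constant is at least $\sqrt{n/m}$ for $m<n$ measurements.

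These results were extended to finite unions of subspaces in \cite{PGD}, and to arbitrary models in \cite{BDPPG}. In the latter paper, Theorems 1--5 give the IOP/NSP equivalences with and without noise. Theorem 6, which appears under the heading ``Main theorem'', gives the limit on dimensionality reduction.

\subsection{Earlier proofs}

In \cite{BDPPG}, the authors reach Theorem 6 in four steps:
\begin{enumerate}
\item The IOP implies the NSP relative to $\Sigma-\Sigma$ (Appendix B there).
\item The NSP extends to the cone $\R(\Sigma-\Sigma)$ (Lemma 1 and Appendix G).
\item The best NSP constant is written as a triple supremum, and an optimization over scalars expresses it through correlations between $\N$ and this cone (Section 3.2).
\item The correlation bound is applied to the projections of the frame vectors, and the results are summed by a double counting (Appendix H).
\end{enumerate}
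This follows the plan of \cite[Section 5]{CDD}. The textbook accounts \cite[Chapter 11]{FR} and \cite[Theorem 5.19]{Lu} concern sparse vectors, and the latter gives the weaker bound $m\ge(1-\sqrt{1-C^{-2}})\,n$ for a decoder with constant $C$. In \cite{KG}, the authors relate the IOP directly to a lower restricted isometry property. Their decoder is instance optimal for a distance built from the operator, so their theorem does not give the statements considered here. We know of no earlier proof of the general Theorem 6 that is shorter than the original one.

\subsection{Contributions of this work}

\subsubsection{One test signal}

Let $z=a-b$ be a unit vector with $a,b\in\Sigma$, and let $P$ be the orthogonal projection on $\N$. Our test signal is
\[
x=b+\frac{Pz}{\|Pz\|^2}.
\]
It has the same measurements as $b$, so it must be decoded as $b$. The triangle with vertices $b,a,x$ has a right angle at $a$. Its hypotenuse is the decoding error, while the leg from $x$ to $a$ bounds the distance to the model. Pythagoras' theorem then gives $C^2(1-\|Pz\|^2)\ge1$.

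This removes steps 2 and 3 and the correlation bound in step 4, and it reduces step 1 to one triangle inequality. We keep the double counting of \cite{CDD}, which now serves only to choose $z$.

\subsubsection{Noise as part of the signal}

In \cite{BDPPG}, the noiseless and noisy equivalences have separate proofs and separate decoders. We observe that the Robust NSP of $M$ is exactly the NSP of the operator $(x,e)\mapsto Mx+e$, so that the noiseless proof suffices.

That noiseless proof is the argument of \cite{CDD,BDPPG}, written compactly, and we claim no novelty for it. Joining signal and noise into one unknown is a familiar device in optimal recovery and in sensing with sparse corruptions, see for instance \cite{ABJN}. Our contribution here is to notice that it yields all the noisy theorems with their exact constants.

\subsection{Structure of the paper}

Section \ref{sec:equiv} states the equivalences and Section \ref{sec:l2} the main theorem. Section \ref{sec:disc} discusses the scope of the arguments. Proofs are in the appendices. The proof of the main theorem, in Appendix \ref{app:main}, is independent of all the others.

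\section{IOP and NSP equivalences}
\label{sec:equiv}

\subsection{The setting}

Let $E,F,G$ be vector spaces of any dimension, and let $\Sigma\subset E$ be nonempty. Let $M:E\to F$ and $A:E\to G$ be linear, where $Ax$ is the feature to be estimated. Each space carries a \emph{pseudo-norm}, by which we mean a symmetric, subadditive function with values in $[0,\infty)$. We assume $\|0\|_E=\|0\|_F=0$. We write
\[
\N=\ker M,\qquad \Sigma-\Sigma=\{a-b:a,b\in\Sigma\},\qquad d(x,S)=\inf_{s\in S}\|x-s\|_E.
\]
A decoder is any map $\Delta:F\to G$. All constants are nonnegative.

\subsection{The noiseless case}

The \emph{IOP with constant $C$} holds if for every $\delta>0$ some decoder satisfies
\begin{equation}
\label{iop}
\|Ax-\Delta(Mx)\|_G\le C\,d(x,\Sigma)+\delta\qquad\text{for all }x\in E.
\end{equation}
The \emph{NSP with constant $D$} holds if
\begin{equation}
\label{nsp}
\|Ah\|_G\le D\,d(h,\Sigma-\Sigma)\qquad\text{for all }h\in\N.
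\end{equation}

\begin{theorem}[Theorems 1 and 2 of \cite{BDPPG}]
\label{thm:noiseless}
\leavevmode
\begin{enumerate}
\item[(a)] The IOP with constant $C$ implies the NSP with constant $C$.
\item[(b)] The NSP with constant $D$ implies the IOP with constant $2D$. If $d(\cdot,\Sigma)$ attains its infimum on every set $x+\N$, one can take $\delta=0$.
\end{enumerate}
\end{theorem}

\subsection{The noisy case}

The \emph{noise-blind IOP with constants $(C_1,C_2)$} holds if for every $\delta>0$ some decoder satisfies
\begin{equation}
\label{blind}
\|Ax-\Delta(Mx+e)\|_G\le C_1d(x,\Sigma)+C_2\|e\|_F+\delta\qquad\text{for all }x\in E,\ e\in F.
\end{equation}
The \emph{noise-aware IOP} with these constants holds if for all $\epsilon,\delta>0$ some decoder satisfies
\begin{equation}
\label{aware}
\|Ax-\Delta(Mx+e)\|_G\le C_1d(x,\Sigma)+C_2\epsilon+\delta\qquad\text{for all }x\in E,\ \|e\|_F\le\epsilon.
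\end{equation}
The \emph{Robust NSP with constants $(D_1,D_2)$} holds if
\begin{equation}
\label{rnsp}
\|Ah\|_G\le D_1d(h,\Sigma-\Sigma)+D_2\|Mh\|_F\qquad\text{for all }h\in E.
\end{equation}

\begin{theorem}[Theorems 3, 4 and 5 of \cite{BDPPG}]
\label{thm:noisy}
\leavevmode
\begin{enumerate}
\item[(a)] The noise-blind IOP with constants $(C_1,C_2)$ implies the Robust NSP with the same constants.
\item[(b)] The Robust NSP with constants $(D_1,D_2)$ implies the noise-blind IOP with constants $(2D_1,2D_2)$.
\item[(c)] The noise-aware IOP with constants $(C_1,C_2)$ implies the Robust NSP with constants $(C_1,2C_2)$, and hence the noise-blind IOP with constants $(2C_1,4C_2)$.
\end{enumerate}
\end{theorem}

\section{$\ell^2/\ell^2$ Instance Optimality}
\label{sec:l2}

In this section, $E=G$ is a real Hilbert space, $A$ is the identity, and $\|\cdot\|_E=\|\cdot\|_G=\|\cdot\|$ is the Hilbert norm. Given a subspace $V\subset E$, the \emph{NSP on $V$} is inequality \eqref{nsp} restricted to $h\in\N\cap V$.

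\subsection{Main theorem}

\begin{theorem}[Theorem 6 of \cite{BDPPG}]
\label{thm:main}
Let $V\subset E$ have dimension $n$, and suppose $\dim M(V)\le m<n$. Let $z_1,\dots,z_n\in\Sigma-\Sigma$ be unit vectors, not necessarily in $V$, and let $K>0$ be such that
\begin{equation}
\label{frame}
\sum_{i=1}^n\langle z_i,v\rangle^2\ge K\|v\|^2\qquad\text{for all }v\in V.
\end{equation}
If either the NSP on $V$ or the IOP holds with constant $C$, then
\begin{equation}
\label{main}
C^2\left(1-K\Big(1-\frac mn\Big)\right)\ge1.
\end{equation}
Consequently,
\[
m\ge\left(1-\frac1K\Big(1-\frac1{C^2}\Big)\right)n
\qquad\text{and}\qquad
C\ge\frac1{\sqrt{1-K(1-m/n)}}.
\]
\end{theorem}

One may take for $m$ either $\dim M(V)$ or the number of measurements. The infimum $D_*$ of the admissible NSP constants is itself admissible, so $C=D_*$ gives the formulation of \cite{BDPPG}. For an orthonormal basis of $V$ we have $K=1$, and the bound is $C\ge\sqrt{n/m}$.

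\begin{remark}
The condition $m<n$ is implicit in \cite{BDPPG}. For $m\ge n$, the bound on $m$ is trivial for every $C\ge1$. No positive lower bound on $C$ can hold in that case, since an invertible $M$ has an exact decoder.
\end{remark}

\subsection{The optimal $\ell^2/\ell^2$ constant}

The following complement is not used in the proofs of Theorems \ref{thm:noiseless}--\ref{thm:main}. It explains why one test signal is enough. Its proof builds a decoder from the inequalities given by the test signals alone, with no loss in the constant.

\begin{proposition}
\label{prop:exact}
Suppose that $\N$ is closed and that the NSP holds with constant $C\ge1$. Then some decoder satisfies $\|x-\Delta(Mx)\|\le C\,d(x,\Sigma)$ for all $x\in E$.
\end{proposition}

Thus both the factor 2 and the term $\delta$ in Theorem \ref{thm:noiseless}(b) can be dropped in this setting. The proof relies on Kirszbraun's extension theorem, which was used earlier to construct Lipschitz decoders in \cite{WV,CDPW}.

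\subsection{Example}

Take $E=V=\R^n$ with $n\ge2$, and $\Sigma=\{0,e_1,\dots,e_n\}$. Let $\N$ be spanned by $\mathbf 1=(1,\dots,1)$, so that $m=n-1$. For $a=e_1$ and $b=0$, the test signal is $\mathbf 1$. It is decoded as $0$, with error $\sqrt n$, and it lies at distance $\sqrt{n-1}$ from the model. The ratio is exactly $\sqrt{n/m}$.

\section{Discussion and outlooks}
\label{sec:disc}

\paragraph{Redundant frames and rescaled differences.}
Several examples in \cite{BDPPG} involve tight frames or the cone $\R(\Sigma-\Sigma)$. Appendix \ref{app:main} covers them with two small changes. If \eqref{frame} holds for $r$ unit vectors instead of $n$, the averaging gives $K(n-m)/r$ in place of $K(1-m/n)$. A unit-norm tight frame of $V$ has $K=r/n$, so the bound is again $\sqrt{n/m}$. If the chosen unit vector $z$ only satisfies $\lambda z=a-b$ for some $\lambda\ne0$, one tests at $b+\lambda h$ instead of $b+h$, and $|\lambda|$ cancels.

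\paragraph{The name ``Robust NSP''.}
A footnote in \cite{BDPPG} questions this name, because \eqref{rnsp} involves vectors outside $\N$. Appendix \ref{app:noisy} justifies it: the null space in question is the graph of $-M$ in $E\times F$.

\paragraph{Exact constants with noise.}
The pseudo-norm used on $E\times F$ is a sum, so it is in general not a Hilbert norm, even when $E$ and $F$ are Hilbert spaces. Proposition \ref{prop:exact} therefore does not transfer to the noisy case. We do not determine here the best factor in Theorem \ref{thm:noisy}(b) for Hilbert norms.

\appendix

\section{Proof of Theorem \ref{thm:noiseless}}

(a) Let $h\in\N$ and $a,b\in\Sigma$. The signals $b+h$ and $b$ have the same measurements. Using \eqref{iop} at these two signals only, we get
\begin{equation}
\label{two}
\|Ah\|_G\le\|A(b+h)-\Delta(Mb)\|_G+\|Ab-\Delta(Mb)\|_G\le C\|h-(a-b)\|_E+2\delta.
\end{equation}
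Let $\delta\to0$ and take the infimum over $a,b$.

\medskip\noindent
(b) For $y\in M(E)$, choose $u$ with $Mu=y$ and $D\,d(u,\Sigma)\le D\inf_{Mx=y}d(x,\Sigma)+\delta$. Set $\Delta(y)=Au$, and set $\Delta=0$ outside $M(E)$. If $Mx=y$, then $x-u\in\N$, so for all $a,b\in\Sigma$,
\[
\|Ax-Au\|_G\le D\|(x-u)-(a-b)\|_E\le D\|x-a\|_E+D\|u-b\|_E.
\]
The infimum of the right-hand side is $D\,d(x,\Sigma)+D\,d(u,\Sigma)\le2D\,d(x,\Sigma)+\delta$. If the infimum over $\{x:Mx=y\}$ is always attained, $u$ can be chosen with $\delta=0$. \qed

\section{Proof of Theorem \ref{thm:noisy}}
\label{app:noisy}

Given weights $c_1,c_2\ge0$, consider the noiseless problem on $E\times F$ defined by
\[
M'(x,e)=Mx+e,\quad A'(x,e)=Ax,\quad \Sigma'=\Sigma\times\{0\},\quad \|(x,e)\|=c_1\|x\|_E+c_2\|e\|_F.
\]
Its null space is $\{(h,-Mh):h\in E\}$, and its distance $d'$ satisfies
\begin{align*}
d'\big((x,e),\Sigma'\big)&=c_1d(x,\Sigma)+c_2\|e\|_F,\\
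d'\big((h,-Mh),\Sigma'-\Sigma'\big)&=c_1d(h,\Sigma-\Sigma)+c_2\|Mh\|_F.
\end{align*}
So its IOP with constant $t$ is \eqref{blind} with constants $(tc_1,tc_2)$, and its NSP with constant $1$ is \eqref{rnsp} with constants $(c_1,c_2)$. Parts (a) and (b) are therefore Theorem \ref{thm:noiseless} for this problem.

For (c), take the weights $(C_1,0)$. Fix $h\in E$, $a,b\in\Sigma$ and $\epsilon>\|Mh\|_F$. At the two signals $(b,0)$ and $(b+h,-Mh)$, inequality \eqref{aware} is \eqref{iop} for the new problem, with constant $1$ and additive term $C_2\epsilon+\delta$. Hence \eqref{two} reads
\[
\|Ah\|_G\le C_1\|h-(a-b)\|_E+2(C_2\epsilon+\delta).
\]
Let $\epsilon\downarrow\|Mh\|_F$ and $\delta\to0$, and take the infimum over $a,b$. This is the Robust NSP with constants $(C_1,2C_2)$, and (b) gives the last claim. \qed

\section{Proof of Theorem \ref{thm:main}}
\label{app:main}

Let $P$ be the orthogonal projection of $E$ on $\N\cap V$. This subspace has an orthonormal basis $(v_j)$ with at least $n-m$ elements, so \eqref{frame} gives
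\[
\sum_i\|Pz_i\|^2=\sum_j\sum_i\langle z_i,v_j\rangle^2\ge K(n-m).
\]
Hence one of the $z_i$, say $z=a-b$ with $a,b\in\Sigma$, satisfies $p:=\|Pz\|^2\ge K(1-m/n)>0$.

Put $h=Pz/p\in\N\cap V$. Since $\langle h,z\rangle=1=\|z\|^2$, we have
\[
\|h\|^2=\frac1p,\qquad\|h-z\|^2=\frac1p-1.
\]
Either hypothesis gives $\|h\|\le C\|h-z\|$. For the NSP on $V$ this is immediate. For the IOP, apply \eqref{iop} to $b+h$ and $b$, which have the same measurements, and let $\delta\to0$ in
\[
\|h\|\le\|b+h-\Delta(Mb)\|+\|b-\Delta(Mb)\|\le C\|b+h-a\|+2\delta.
\]
Squaring and multiplying by $p$, we obtain
\[
1\le C^2(1-p)\le C^2\big(1-K(1-m/n)\big),
\]
which is \eqref{main}. Solving for $m$ and for $C$ gives the two stated bounds. \qed

\section{Proof of Proposition \ref{prop:exact}}

We use Kirszbraun's theorem \cite{Kir,Val}: an $L$-Lipschitz map from a subset of a Hilbert space into a Hilbert space has an $L$-Lipschitz extension to the whole space.

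Let $P$ be the orthogonal projection on $\N$, and put $Q=I-P$ and $L=\sqrt{C^2-1}$. Let $z\in\Sigma-\Sigma$ with $Pz\ne0$, and put $p=\|Pz\|^2/\|z\|^2$ and $h=Pz/p$. Then $\langle h,z\rangle=\|z\|^2$ and $\|h\|^2=\|z\|^2/p$, so $\|h-z\|^2=(1-p)\|h\|^2$. The NSP at $h$ gives $1\le C^2(1-p)$. This means $\|z\|^2\le C^2\|Qz\|^2$, or equivalently
\[
\|Pz\|\le L\|Qz\|.
\]
The last inequality also holds when $Pz=0$. Therefore $f(Qa)=Pa$, for $a\in\Sigma$, is a well-defined $L$-Lipschitz map from $Q(\Sigma)$ to $\N$. Extend it to an $L$-Lipschitz map $f:\N^\perp\to\N$.

Since $Mx$ determines $Qx$, we may set $\Delta(Mx)=Qx+f(Qx)$, and $\Delta=0$ outside $M(E)$. For $x\in E$ and $a\in\Sigma$, the triangle and Cauchy--Schwarz inequalities give
\[
\|x-\Delta(Mx)\|=\|Px-f(Qx)\|\le\|P(x-a)\|+L\|Q(x-a)\|\le\sqrt{1+L^2}\,\|x-a\|=C\|x-a\|.
\]
Taking the infimum over $a$ completes the proof. \qed

\end{document}
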